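\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{\bf Subharmonic and localized stability of periodic waves\\ in the generalized reduced Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smooth periodic waves of $(u_t+u^pu_x)_x=u$ are known to be spectrally stable to co-periodic perturbations for all $p\in\N$. We prove that a wave, of any amplitude, is stable to all subharmonic perturbations, or to localized perturbations, if and only if $p\le2$. This holds at both the spectral and the nonlinear level. For $p\le 2$ the nonlinear estimate is uniform in the period of the perturbation. For each $p\ge3$ and each $N\ge2$, some waves are unstable to perturbations of $N$ times their period, so the co-periodic result cannot be extended to any other multiple of the period.
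\end{abstract}

\noindent\textit{Key words:} reduced Ostrovsky equations; periodic waves; Hill's equation; orbital stability

\noindent\textit{2020 Mathematics Subject Classification:} 35B35, 35Q53, 34B30

\section{Introduction}

The generalized reduced Ostrovsky equation
\begin{equation}\label{redOst}
(u_t+u^pu_x)_x=u,\qquad p\in\N,
\end{equation}
models long waves in a rotating fluid when $p=1$ \cite{Ostrov} or $p=2$ \cite{Grimshaw}, and it is integrable in these two cases \cite{GH,JG}. A travelling wave $u=U(z)$, with $z=x-ct$ and $c>0$, satisfies
\begin{equation}\label{profile}
[(c-U^p)U_z]_z+U=0,\qquad \tfrac12(c-U^p)^2U_z^2+\tfrac c2U^2-\tfrac{1}{p+2}U^{p+2}=E .
\end{equation}
The smooth periodic waves are parameterized by $E\in(0,E_c)$, where $E_c=\frac{p}{2(p+2)}c^{(p+2)/p}$. They satisfy $|U|^p<c$ and have period $2T<2\pi c^{1/2}$ \cite{GP17}. Linearization at $U$ gives the spectral problem
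\begin{equation}\label{spec}
\lambda v_z=[(c-U^p)v]_{zz}+v .
\end{equation}

\begin{definition}
For $N\in\N$, let $\sigma_N$ be the set of $\lambda\in\C$ for which (\ref{spec}) has a nonzero $2NT$-periodic solution. Let $\sigma_\infty\supset\sigma_N$ be the set for which it has a nonzero bounded solution on $\R$. The wave is spectrally stable to $2NT$-periodic perturbations if $\sigma_N\subset i\R$, and to localized perturbations if $\sigma_\infty\subset i\R$.
\end{definition}

For the nonlinear problem, $\Omega$ denotes either $\R$ or the circle $\Omega_N=\R/2NT\Z$. We use the spaces
\[
X^m=\{v=\psi_z:\ \psi\in H^{m+1}(\Omega)\},\qquad \|v\|_{X^m}^2=\|\partial_z^{-1}v\|_{L^2}^2+\|v\|_{H^m}^2,
\]
where $\partial_z^{-1}v=\psi$ is taken with zero mean on $\Omega_N$. In the moving frame, $v=u-U$ solves
\begin{equation}\label{evol}
v_t=[(c-U^p)v]_z+\partial_z^{-1}v-\partial_z\mathcal N(v),\qquad \mathcal N(v)=\frac{(U+v)^{p+1}-U^{p+1}}{p+1}-U^pv .
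\end{equation}
The operator $\partial_z^{-1}$ generates a unitary group on each $X^m$, and the other terms are derivatives. Hence the usual energy method for quasilinear hyperbolic equations applies; see \cite{Kato}, and \cite{LPS,SSK} for (\ref{redOst}). It shows that (\ref{evol}) is locally well posed in $X^m$ for integers $m\ge2$, that solutions continue while their norm stays bounded, and that
\begin{equation}\label{apriori}
\Big|\frac{d}{dt}\|v\|_{X^m}\Big|\le C\big(\|v\|_{W^{1,\infty}}\big)\,\|v\|_{X^m}
\end{equation}
uniformly in $\Omega$. The linear part of (\ref{evol}) generates a group on $X^m$ for every $m\ge0$.

Geyer and Pelinovsky \cite{GP17} proved that $\sigma_1\subset i\R$ for all $p$, $c$ and $E$. The cases $p=1,2$ were also obtained in \cite{HSS}. For $p=1,2$, Johnson and Pelinovsky \cite{JP} proved orbital stability to subharmonic perturbations for waves of small amplitude, and supported it numerically for larger amplitudes. Later work has dealt with the instability of the limiting peaked wave \cite{GP20} and with modulation theory \cite{JOP}. We know of no earlier proof of subharmonic stability at large amplitude, and of no result beyond $N=1$ for $p\ge3$.

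The paper is arranged as follows. In Section \ref{sec-hill} we show that $\sigma_\infty\subset i\R$ exactly when an associated Hill operator has no spectral gap in $(0,\infty)$. In Section \ref{sec-gaps} we show that this happens exactly when $p\le2$. Section \ref{sec-cont} follows the eigenvalues in $\sigma_N$ as $E$ varies. In Section \ref{sec-pos} the Hessian of a conserved functional is written as a sum of squares for $p\le2$. Sections \ref{sec-stab} and \ref{sec-instab} prove nonlinear stability and instability. The results are collected in two theorems.

\begin{theorem}\label{thm-spec}
Let $c>0$.
\begin{itemize}
\item[(a)] If $p\le2$, then $\sigma_\infty\subset i\R$ for every $E\in(0,E_c)$.
\item[(b)] If $p\ge3$, then for every $E\in(0,E_c)$ we have $\sigma_N\not\subset i\R$ for all but finitely many $N$. In particular, $\sigma_\infty\not\subset i\R$.
\item[(c)] If $p\ge3$ and $N\ge2$, then $\sigma_N\not\subset i\R$ for all $E$ in a nonempty open subset of $(0,E_c)$, whereas $\sigma_N\subset i\R$ for all sufficiently small $E$.
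\item[(d)] No wave is modulationally unstable: for every $p$ and $E$, the part of $\sigma_\infty$ in some neighbourhood of the origin lies on $i\R$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-nl}
Let $c>0$ and $E\in(0,E_c)$.
\begin{itemize}
\item[(a)] Let $p\le2$ and $s=4-p$. There are $\delta_0,C>0$, depending only on $(p,c,E)$, such that the following holds on $\R$ and on every $\Omega_N$. If $\delta:=\|u(0)-U\|_{X^s}\le\delta_0$, then the solution is global, and for each $t\in\R$ there is a smooth function $g:\Omega\to\R$ with
\begin{equation}\label{main-est}
\|u(t)-U(\cdot+g)\|_{H^s}+\|g_x\|_{H^s}+\|(u_t+cu_x)(t)\|_{H^{s-1}}\le C\delta .
\end{equation}
On $\Omega_N$ this gives orbital stability: $\inf_{z_0}\|u(t)-U(\cdot+z_0)\|_{H^s}\le CN\delta$ for all $t$.
\item[(b)] Let $p\ge3$ and $m\ge2$. Let $\Omega=\R$, or $\Omega=\Omega_N$ with $\sigma_N\not\subset i\R$. There is $\varepsilon_0>0$ with the following property. For every $\delta>0$, some solution with $\|u(0)-U\|_{X^m}\le\delta$ exists up to a time $t_*$ at which
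\[
\|(u_t+cu_x)(t_*)\|_{L^2}\ge\varepsilon_0 .
\]
On $\Omega_N$ it also satisfies $\inf_{z_0}\|u(t_*)-U(\cdot+z_0)\|_{L^2}\ge\varepsilon_0$.
\end{itemize}
\end{theorem}

Let us relate the proofs to earlier work. First, the coordinate change in Section \ref{sec-hill} is that of \cite{GH,HSS}. The reduction to Hill's equation goes back to Scott, and it was developed for Klein--Gordon waves in \cite{JMMP}. The connection between Hill gaps and instability in that setting is due to Marangell and Miller \cite{MM}. The main new step for $p\ge3$ is Proposition \ref{prop-open}, which shows that one specified gap is open at every amplitude.

Second, the Lyapunov functional in Section \ref{sec-pos} comes from \cite{JP}. Proposition \ref{prop-sos} proves the convexity that was observed there numerically. It is in the spirit of the factorizations found in \cite{GalP} for the defocusing NLS equation. A nonlinear stability estimate of the form (\ref{main-est}), for localized perturbations, was recently obtained for KdV cnoidal waves by Bukieda and de Rijk \cite{BdR}. We also combine a conserved functional with a space-dependent phase, but our explicit identities replace their Floquet--Bloch analysis and give uniformity in $N$.

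Finally, Section \ref{sec-instab} combines the approximate eigenvectors of \cite{ShS} with the bootstrap of \cite{GS}. See \cite{JLL} for related results on KdV-type equations.

One case is left open. When $p\ge3$ and $\sigma_N\subset i\R$, for example when $N=1$, we do not decide whether the wave is nonlinearly stable on $\Omega_N$.

\section{Reduction to Hill's equation}\label{sec-hill}

By scaling we take $c=1$ from now on. Set
\[
a=1-U^p>0,\qquad A(u)=\tfrac12u^2-\tfrac1{p+2}u^{p+2},\qquad d\xi=dz/a .
\]
We regard $U$ and $a$ as functions of either $z$ or $\xi$, and primes always denote $\xi$-derivatives. Then (\ref{profile}) becomes
\begin{equation}\label{osc}
U''+aU=0,\qquad \tfrac12U'^2+A(U)=E .
\end{equation}
Let $\ell$ be the period in $\xi$, and let $\langle\cdot\rangle$ be the average in $\xi$. We place the maximum $u_+$ of $U$ at $\xi=0$, so that $U$ is even and decreases on $[0,\ell/2]$. Proposition 1 of \cite{GP17} and its proof show that
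\begin{equation}\label{known}
|U|\le u_+<1,\qquad \langle U^p\rangle>0 .
\end{equation}

Let $M=-\partial_\xi^2-a$, and let $\Delta(\mu)$ be half the trace of the monodromy matrix of $My=\mu y$. We use the following standard facts \cite{Eastham}. The zeros of $\Delta^2-1$ are $\mu_0<\mu_1\le\mu_2<\mu_3\le\mu_4<\dots$. The spectrum $\sigma(M)=\{|\Delta|\le 1,\ \Delta\in\R\}$ is $[\mu_0,\infty)$ with the gaps $(\mu_{2n-1},\mu_{2n})$ removed. At an edge of the $n$th gap, the eigenfunctions have multiplier $(-1)^n$ and exactly $n$ zeros in $[0,\ell)$. If this gap is closed, every solution is such an eigenfunction.

\begin{lemma}\label{lem-red}
Let $\lambda=2ik$. Equation (\ref{spec}) has a nonzero solution with $v(z+2T)=e^{-i\theta}v(z)$ if and only if
\begin{equation}\label{disp}
\Delta(k^2)=\cos(k\ell+\theta).
\end{equation}
Thus $\sigma_\infty$ corresponds to $\theta\in\R$, and $\sigma_N$ corresponds to $\theta\in\frac{2\pi}N\Z$. Both sets are invariant under $\lambda\mapsto-\bar\lambda$.
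\end{lemma}

\begin{proof}
The relations $v=\psi_z$ and $\psi=\lambda v-(av)_z$ identify the solutions of (\ref{spec}) with those of
\begin{equation}\label{psi-eq}
\lambda\psi_z=(a\psi_z)_z+\psi,\qquad\mbox{that is,}\qquad \lambda\psi'=\psi''+a\psi .
\end{equation}
The substitution $\psi=e^{ik\xi}y$ gives $My=k^2y$, and $y$ has the multiplier $e^{-i(k\ell+\theta)}$. For real $\theta$, (\ref{disp}) is invariant under $k\mapsto\bar k$.
\end{proof}

\begin{lemma}\label{lem-zero}
We have $\mu_3<\mu_4=0$, and
\begin{equation}\label{beta}
\Delta(\zeta^2/\ell^2)=1-\tfrac12\beta^2\zeta^2+O(\zeta^4),\qquad \beta^2=\frac{p\,\langle U^p\rangle\langle U^2\rangle}{2(p+2)E}\in(0,1).
\end{equation}
Moreover, $\Delta(\zeta^2/\ell^2)\to\cos\zeta$ locally uniformly in $\zeta\in\C$ as $E\to E_c$.
\end{lemma}

\begin{proof}
By (\ref{osc}), the Wronskian of $U$ and $Z=\frac p{p+2}U\int_0^\xi U^p-U'$ equals $2E$. Hence $MU=MZ=0$. In the variable $\tau=\xi/\ell$, the normalized solutions at $\mu=0$ are
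\[
w_1=\frac U{u_+},\qquad w_2=\frac{u_+}{2E}\Big(\frac p{p+2}\,U\int_0^\tau U^p\,d\tau-\frac{U'}\ell\Big),\qquad b:=w_2(1)=\frac{p\,u_+^2\langle U^p\rangle}{2(p+2)E}.
\]
Variation of constants gives
\begin{equation}\label{voc}
2\Delta(\zeta^2/\ell^2)={\rm tr}\left[\begin{pmatrix}1&b\\0&1\end{pmatrix}X(1)\right],\qquad
\frac{dX}{d\tau}=\zeta^2\begin{pmatrix}w_1w_2&w_2^2\\-w_1^2&-w_1w_2\end{pmatrix}X,\quad X(0)=I .
\end{equation}
The coefficient of $\zeta^2$ in the trace is $-b\int_0^1w_1^2\,d\tau=-\beta^2$. By (\ref{known}), $\beta^2>0$ and
\[
E=A(u_+)>\frac{p}{2(p+2)}u_+^{p+2}\ge\frac p{2(p+2)}\langle U^p\rangle\langle U^2\rangle,
\]
so $\beta^2<1$. Since $U$ is periodic with two zeros per period and $\Delta$ is strictly decreasing at $0$, we get $\mu_3<\mu_4=0$.

As $E\to E_c$, we have $u_+\to1$ and $2E\to p/(p+2)$. Also $\ell\to\infty$, because the orbit of (\ref{osc}) approaches a saddle point. Hence $\langle a\rangle=2T/\ell\to0$, so $U^p\to1$ and $U^2\to1$ in $L^1(0,1;d\tau)$. Since $U$ and $U'$ stay bounded, $w_2-\tau U\to0$ uniformly. Therefore $b\to1$ and $(w_1^2,w_1w_2,w_2^2)\to(1,\tau,\tau^2)$ in $L^1$. These limits are the data in (\ref{voc}) for the equation $y_{\tau\tau}+\zeta^2y=0$, whose half trace is $\cos\zeta$.
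\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-spec}(d)]
By (\ref{beta}), near $\zeta=0$ we can write $\Delta(\zeta^2/\ell^2)=\cos\Theta(\zeta)$, where $\Theta=\beta\zeta+O(\zeta^3)$ is holomorphic and real for real $\zeta$. If $2i\zeta/\ell\in\sigma_\infty$, then one of $\zeta\pm\Theta(\zeta)$ is real. Both maps are invertible near $0$, since $\beta^2\ne1$, and both preserve $\R$. So $\zeta$ is real.
\end{proof}

\begin{proposition}\label{prop-crit}
If $[0,\infty)\subset\sigma(M)$, then $\sigma_\infty\subset i\R$. Otherwise $\sigma_N\not\subset i\R$ for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Let $\varrho(\mu)$ be a Floquet multiplier of $My=\mu y$ with $|\varrho|\ge1$, and put
\[
h(\mu)=\log|\varrho(\mu)|-\ell\,|{\rm Im}\sqrt\mu| .
\]
The multipliers of (\ref{spec}) are $e^{ik\ell}\varrho(k^2)^{\pm1}$. Hence $\sigma_\infty\subset i\R$ if and only if $h$ has no zero in $\C\setminus[0,\infty)$.

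The function $\log|\varrho|$ is the Green function of $[-1,1]$ composed with the entire function $\Delta$. So $h$ is continuous on $\C$ and subharmonic on $\C\setminus[0,\infty)$. Since $\mu_0<0$, we have $h(\mu_0)<0$. Gronwall's inequality for $(y,y'/k)$ gives $h(\mu)\le C|\mu|^{-1/2}$.

If $[0,\infty)\subset\sigma(M)$, then $h=0$ on $[0,\infty)$, and the strong maximum principle gives $h<0$ elsewhere.

Otherwise $h(\mu_*)>0$ for some $\mu_*>0$. In the upper half-plane $\Delta\notin[-1,1]$, so the multiplier $e^{i\ell\sqrt\mu}\varrho(\mu)$, with ${\rm Im}\sqrt\mu>0$, is holomorphic there. Its modulus $e^h$ is less than $1$ near $\mu_0$ and greater than $1$ near $\mu_*$. Its range is therefore open and meets the unit circle. So the range contains an arc of that circle, and this arc contains an $N$th root of unity for every large $N$.
\end{proof}

\section{Spectral gaps of the operator $M$}\label{sec-gaps}

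For two solutions $y_1,y_2$ of $My=\mu y$ and a smooth function $P$, define
\[
I_P=Py_1'y_2'-\tfrac12P'(y_1y_2)'+\big(\tfrac12P''+(\mu+a)P\big)y_1y_2 .
\]
Differentiation gives the classical identity
\begin{equation}\label{IP}
I_P'=(\mathcal LP)\,y_1y_2,\qquad \mathcal LP=\tfrac12P'''+2(\mu+a)P'+a'P .
\end{equation}
From (\ref{osc}) we compute
\begin{equation}\label{LP}
\mathcal L1=-pU^{p-1}U',\qquad \mathcal LU=\big(2\mu+\tfrac32-\tfrac{p+3}2U^p\big)U',\qquad \mathcal LU^2=4\mu UU' .
\end{equation}

For $p=1,2$, $M$ is a Lam\'e operator, so the next statement is classical. We include a direct proof.

\begin{proposition}\label{prop-closed}
If $p\le2$, then $[0,\infty)\subset\sigma(M)$.
\end{proposition}

\begin{proof}
Let $\mu>0$. Take $P=(U+\mu)^2+3\mu(1+\mu)$ if $p=1$, and $P=U^2+2\mu$ if $p=2$. Then $P>0$, and $\mathcal LP=0$ by (\ref{LP}). At a minimum point of $P$, the form $I_P$ with $y_1=y_2=y$ is positive definite in $(y,y')$. By (\ref{IP}), the monodromy matrix based at this point preserves the form. Hence $|\Delta(\mu)|\le1$.
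\end{proof}

\begin{proposition}\label{prop-open}
Let $p\ge3$. Put $n=3$ if $p$ is odd and $n=4$ if $p$ is even. Then $0<\mu_{2n-1}<\mu_{2n}$ for every $E\in(0,E_c)$.
\end{proposition}

\begin{proof}
Positivity follows from $\mu_4=0$. Suppose that the $n$th gap is closed, at $\mu>0$. Let $y_1$ and $y_2$ be the even and odd solutions with $y_1(0)=y_2'(0)=1$, and let $G=y_1y_2$. Let $\xi_0$ be the zero of $U$ in $(0,\ell/2)$.

We record two facts about boundary terms. At a point where one of $y_1,y_2$ vanishes and the other has zero derivative, $I_1=0$. If also $U'=0$ there, then $I_{U^2}=0$. This applies at $\xi=0$. Secondly, $I_{U^2}(\xi_0)=2EG(\xi_0)$. Integrating (\ref{IP}) with $P=U^2$ gives
\begin{equation}\label{lobe1}
4\mu\int_0^{\xi_0}G\,|UU'|\,d\xi=-2EG(\xi_0).
\end{equation}

We will use the following observation. Let $J$ be $(0,\xi_0)$ or $(\xi_0,\ell/2)$, so that $|U|$ is strictly monotone on $J$. Suppose $G$ has a single zero $\xi_*$ in $J$, is positive where $|U|>|U(\xi_*)|$, and is negative on the other side. Since $p>2$,
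\begin{equation}\label{cheb}
\int_JG\,|U|^{p-1}|U'|\,d\xi>|U(\xi_*)|^{p-2}\int_JG\,|UU'|\,d\xi .
\end{equation}

\emph{Even $p$.} Here $\xi_0=\ell/4$ and $a$ has period $\ell/2$. The monodromy over $\ell/2$ has square $I$ and determinant $1$, so it is $\pm I$. Each solution then has two zeros in $[0,\ell/2)$, so the sign is $+$. Hence $y_1$ is even and $y_2$ is odd about $\xi_0$. Counting zeros, $y_1$ has exactly one zero in $J=(0,\xi_0)$ and $y_2$ has none. Since $G(\xi_0)=0$, (\ref{lobe1}) and (\ref{cheb}) give $\int_JG|U|^{p-1}|U'|>0$. But $I_1$ vanishes at $0$ and at $\xi_0$, so (\ref{IP}) with $P=1$ says that this integral is zero.

\emph{Odd $p$.} All solutions are antiperiodic, with three zeros in $[0,\ell)$. Hence $y_1$ is odd and $y_2$ is even about $\ell/2$. Each has exactly one zero in $(0,\ell/2)$, say $\xi_1$ and $\xi_2$ respectively. Since $\mu>0$, Sturm comparison with $U$ on $(-\xi_0,\xi_0)$ and on $(\xi_0,\ell-\xi_0)$ gives $\xi_1<\xi_0<\xi_2$. Thus $G$ is negative on $(\xi_1,\xi_2)$ and positive on $(0,\xi_1)\cup(\xi_2,\ell/2)$. Both $I_1$ and $I_{U^2}$ vanish at $\ell/2$, so in addition to (\ref{lobe1}) we have
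\[
4\mu\int_{\xi_0}^{\ell/2}G\,|UU'|\,d\xi=-2EG(\xi_0)>0 .
\]
Applying (\ref{cheb}) on both intervals gives $\int_0^{\ell/2}G|U|^{p-1}|U'|>0$. As $p-1$ is even, (\ref{IP}) with $P=1$ again says that this integral is zero.
\end{proof}

Propositions \ref{prop-crit}, \ref{prop-closed} and \ref{prop-open} prove parts (a) and (b) of Theorem \ref{thm-spec}.

\section{Continuation of eigenvalues with respect to $E$}\label{sec-cont}

Fix $\theta\in(0,2\pi)$ and set
\[
\Xi_E(\zeta)=\Delta(\zeta^2/\ell^2)-\cos(\zeta+\theta).
\]
By Lemma \ref{lem-red}, nonreal zeros of $\Xi_E$ correspond to eigenvalues off the imaginary axis. As $E\to0$, we have $\ell\to2\pi$ and $a\to1$. Together with Lemma \ref{lem-zero}, this gives the locally uniform limits
\begin{align*}
\Xi_E&\to\Xi_0(\zeta):=\cos\sqrt{\zeta^2+4\pi^2}-\cos(\zeta+\theta)&&\mbox{as } E\to0,\\
\Xi_E&\to\Xi_*(\zeta):=2\sin(\theta/2)\sin(\zeta+\theta/2)&&\mbox{as } E\to E_c .
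\end{align*}

\begin{lemma}\label{lem-large}
If $p\ge3$ and $\theta\in[\pi,2\pi)$, then $\Xi_E$ has a nonreal zero for all $E$ in a nonempty open set.
\end{lemma}

\begin{proof}
The set of such $E$ is open by Hurwitz's theorem. Suppose that it is empty. Take $n$ from Proposition \ref{prop-open} and let $\zeta_E=\ell\sqrt{(\mu_{2n-1}+\mu_{2n})/2}$, which depends continuously on $E$. We have $\Xi_E(0)=1-\cos\theta\ne0$. We also have $\Xi_E(\zeta_E)\neq0$, because $|\Delta|>1$ in an open gap. Since all zeros are real, the argument principle shows that the number $\nu$ of zeros in $(0,\zeta_E)$, counted with multiplicity, does not depend on $E$.

As $E\to0$, $\zeta_E\to\pi\sqrt{n^2-4}$. On $[0,\pi\sqrt{n^2-4}]$, the function $\sqrt{\zeta^2+4\pi^2}+\zeta$ increases from $2\pi$ to a value greater than $(2n-1)\pi$. It therefore takes the values $2\pi j-\theta$, $j=2,\dots,n$, at interior points, and these points are zeros of $\Xi_0$. The nearby zeros of $\Xi_E$ are real by assumption, so $\nu\ge n-1$.

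As $E\to E_c$, $\Delta(\zeta^2/\ell^2)^2-1\to-\sin^2\zeta$. The double zero at $\zeta=0$ is accounted for by $\mu_4=0$, so Hurwitz's theorem gives $\zeta_E\to(n-2)\pi$. The function $\Xi_*$ has exactly $n-2$ zeros in $[0,(n-2)\pi]$, all simple and interior. Hence $\nu=n-2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-small}
If $\theta\in(0,2\pi)$ is a rational multiple of $\pi$, then all zeros of $\Xi_E$ are real for small $E$.
\end{lemma}

\begin{proof}
Let $q=\sqrt{\zeta^2+4\pi^2}$. A zero of $\Xi_0$ satisfies $q^2=(\zeta+\theta+2\pi j)^2$ for some $j\in\Z$. This is a nondegenerate real linear equation for $\zeta$, so the zero is real. At a multiple zero we would have $|\sin q|=|\sin(\zeta+\theta)|$ and $(\zeta/q)\sin q=\sin(\zeta+\theta)$. Since $|\zeta/q|<1$, both sines would vanish. Then $q=j\pi$ for an integer $j\geq2$, and $\sqrt{j^2-4}$ is rational. This forces $j=2$ and $\zeta=0$, which is not a zero. So all zeros of $\Xi_0$ are real and simple.

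The standard asymptotics of $\Delta$ give $\Xi_E=\Xi_*+O(e^{|{\rm Im}\,\zeta|}/|\zeta|)$ for large $|\zeta|$, uniformly for small $E$. Apply Rouch\'e's theorem, comparing with $\Xi_*$ for large $|\zeta|$ and with $\Xi_0$ for bounded $\zeta$. Every zero of $\Xi_E$ is then the only zero in some disc centred on $\R$. By conjugation symmetry it is real.
\end{proof}

For every $N\ge2$, the set $\frac{2\pi}N\Z$ meets $[\pi,2\pi)$. The case $\theta=0$ is covered by $\sigma_1\subset i\R$ \cite{GP17}. Thus Lemmas \ref{lem-large} and \ref{lem-small} prove Theorem \ref{thm-spec}(c).

\section{Positivity of the Lyapunov functional}\label{sec-pos}

In this section and the next, $p\le2$ and $s=4-p$. Write $\phi=\partial_x^{-1}u$ and $\Phi=\partial_z^{-1}U=-aU_z$. On $\Omega_N$, equation (\ref{redOst}) conserves
\[
Q=\frac12\int u^2\,dx,\qquad F=\int\Big(\frac{u^2}2-\frac{u^{p+2}}{(p+1)(p+2)}-\frac{\phi^2}2\Big)dx .
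\]
Two further conserved quantities are known \cite{JP}, and we recall their derivation. Put
\[
f=(1-3u_{xx})^{1/3},\quad \vartheta=\log f\quad(p=1);\qquad f=(1-2u_x^2)^{1/2},\quad \vartheta={\rm artanh}(\sqrt2\,u_x)\quad(p=2).
\]
As long as $f>0$, equation (\ref{redOst}) gives $f_t+(u^pf)_x=0$. It also gives that $(\partial_t+u^p\partial_x)(\vartheta_x/f)$ equals $(e^{2\vartheta}-e^{-\vartheta})/3$ for $p=1$ and $\sinh\vartheta$ for $p=2$. Hence $\int f\,dx$ and $H_1=\int\vartheta_x^2f^{-1}dx$ are conserved. This extends from smooth solutions to $X^s$ by continuous dependence. The density of $H_1$ is $u_{xxx}^2f^{-7}$ for $p=1$ and $2u_{xx}^2f^{-5}$ for $p=2$.

Define $\kappa>0$ by $\kappa^s=1-2sE$. By (\ref{osc}),
\begin{equation}\label{kappa}
\kappa^3=a^3+3a^2U-3U'^2\quad(p=1),\qquad \kappa^2=a^2-2U'^2\quad(p=2).
\end{equation}
In both cases this says that $f=\kappa/a>0$ at $u=U$. Set
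\[
R=-\tfrac12\kappa^{2s-1}\int f\,dx-\kappa^sQ,\qquad \Lambda=R-(s-1)F .
\]
We regard all these as functionals of the periodic function $\phi$, with $u=\phi_x$ and no constraint on the mean of $\phi$. Using $f=\kappa/a$ and (\ref{profile}), one checks that $\Phi$ is a critical point of $F$ and of $R$. The Hessians in the direction $\psi$, with $v=\psi_z$, are
\[
d^2F[\psi]=\int(av^2-\psi^2)\,dz=\int(\psi'^2-a\psi^2)\,d\xi,\qquad
d^2R[\psi]=\int\big(a^{2s-1}(\partial_z^{s-1}v)^2-\kappa^sv^2\big)dz .
\]

\begin{proposition}\label{prop-sos}
Let $Y=\psi''+a\psi$ and $W=U\psi'-U'\psi$. For all $E\in(0,E_c)$, all $N$, and all real $\psi\in H^s(\Omega_N)$,
\[
d^2\Lambda[\psi]=\begin{cases}\displaystyle\int\big(Y'^2+(2+3U)Y^2+2W^2\big)d\xi,&p=1,\\[3mm]\displaystyle\int\big(Y^2+W^2\big)d\xi,&p=2 .\end{cases}
\]
For $p=1$, we have $2+3U>\frac12$.
\end{proposition}

\begin{proof}
All integrals here are in $\xi$. For a smooth periodic weight $\alpha$, integration by parts gives
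\begin{align}
\int\alpha Y^2&=\int\alpha\psi''^2-2\alpha a\psi'^2+\big((\alpha a)''+\alpha a^2\big)\psi^2,\label{ibp1}\\
\int W^2&=\int U^2\psi'^2+(2U'^2-aU^2)\psi^2,\label{ibp2}\\
\int Y'^2&=\int\psi'''^2-2a\psi''^2+(4a''+a^2)\psi'^2-(a''''+aa'')\psi^2.\label{ibp3}
\end{align}
Put $w=av=\psi'$ and $q=a'/a$.

\emph{Case $p=2$.} Here $a''=2aU^2-2U'^2$. By (\ref{kappa}),
\[
d^2R=\int(w'-qw)^2-\frac{\kappa^2}aw^2=\int w'^2+\frac{a''-\kappa^2}{a}w^2=\int w'^2+(3U^2-1)w^2 .
\]
Hence $d^2\Lambda=\int\psi''^2+(3U^2-2)\psi'^2+a\psi^2$. This is the sum of (\ref{ibp1}), with $\alpha=1$, and (\ref{ibp2}).

\emph{Case $p=1$.} Here $a''=aU$, $q'=U-q^2$ and $U'=-aq$. With $r=3q^2-U$ we have $a^3v_{zz}=w''-3qw'+rw$, so
\[
d^2R=\int w''^2+(9q^2+3q'-2r)w'^2+\Big(r^2+(r'+3qr)'-\frac{\kappa^3}a\Big)w^2 .
\]
The coefficient of $w'^2$ is $5U$. Next, $r'+3qr=q(3U+a+3q^2)$, which gives
\[
r^2+(r'+3qr)'=4U^2+aU-3aq^2 .
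\]
By (\ref{kappa}), $\kappa^3/a=a^2+3aU-3aq^2$, so the coefficient of $w^2$ is $5U^2-1$. Therefore
\[
d^2\Lambda=\int\psi'''^2+5U\psi''^2+(5U^2-3)\psi'^2+2a\psi^2 .
\]
Now add (\ref{ibp3}), (\ref{ibp1}) with $\alpha=2+3U$, and twice (\ref{ibp2}). The coefficients of $\psi''^2$, $\psi'^2$ and $\psi^2$ in the sum are
\begin{gather*}
\alpha-2a=5U,\qquad 4aU+a^2-2\alpha a+2U^2=5U^2-3,\\
(2-2U^2)''+a^2(2+2U)+4U'^2-2aU^2=2a ,
\end{gather*}
as required. Finally, $A(-\frac12)=E_c$ implies $U>-\frac12$.
\end{proof}

\begin{lemma}\label{lem-H1}
There is $\Gamma\in\R$ such that $\Phi$ is a critical point of $R_1=H_1-\Gamma Q$ on every $\Omega_N$.
\end{lemma}

\begin{proof}
Take gradients with respect to $u$ on $\Omega_1$, and let $G=\nabla H_1(U)$, which is smooth with zero mean. Conservation and translation invariance of $H_1$ give $\langle\nabla H_1(u),\partial_x\nabla F(u)\rangle_{L^2}=0$ for all smooth zero-mean $u$ near $U$. Differentiating at $u=U$ gives $L\,\partial_zG=0$, where $L$ is the Hessian of $F$ on zero-mean functions. By \cite[Theorem 1(b)]{GP17}, $\ker L={\rm span}\{U_z\}$. Hence $G=\Gamma U$. This is a pointwise identity, so it holds on every $\Omega_N$.
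\end{proof}

\section{Nonlinear stability for $p\le2$}\label{sec-stab}

All constants in this section are independent of $\Omega$. On $\R$, we put $\phi=\Phi+\partial_x^{-1}(u-U)$. We measure the failure of the two equations in (\ref{profile}) by
\[
\chi=(1-u^p)u_x+\phi,\qquad \eta=\tfrac12\phi^2+A(u)-E .
\]
Note that $\eta_x=u\chi$, and that $\chi=u_t+u_x$ on solutions of (\ref{redOst}). Define
\[
D_0=\|\eta\|_{L^2}+\|\chi\|_{H^{s-2}},\qquad D=\|\eta\|_{L^2}+\|\chi\|_{H^{s-1}} .
\]
The closed curve $z\mapsto(\Phi,U)$ is a regular component of $\{\eta=0\}$ in the $(\phi,u)$-plane. Let $\mathcal V$ be the component of $\{|\eta|<\eta_0\}$ that contains it. For small $\eta_0$, this is an annulus on which $1-u^p$ is bounded away from zero and $|\eta|$ is comparable to the distance to the curve.

We call $u\in U+X^s$ \emph{admissible} if $(\phi,u)$ takes values in $\mathcal V$ and, when $\Omega=\Omega_N$, this loop is homotopic in $\mathcal V$ to $(\Phi,U)$. For admissible $u$ we have $\|\eta\|_{L^\infty}\le CD_0$.

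\begin{lemma}\label{lem-mod}
If $u$ is admissible and $D$ is small, there is a smooth $g:\Omega\to\R$ such that $r=\phi-\Phi(\cdot+g)$ satisfies
\[
\|g_x\|_{H^s}+\|r\|_{H^s}\le CD_0,\qquad \|r\|_{H^{s+1}}\le CD .
\]
\end{lemma}

\begin{proof}
Let $J_j=[2T(j-1),2T(j+1)]$ and $d_j=\|\eta\|_{L^2(J_j)}+\|\chi\|_{H^{s-2}(J_j)}$. Since $|\eta|\le Cd_j$ on $J_j$, there is $z_j$ such that $(\phi,u)$ and $(\Phi,U)(\cdot+z_j)$ differ by at most $Cd_j$ at $x=2Tj$. The first pair solves
\[
\phi_x=u,\qquad u_x=\frac{\chi-\phi}{1-u^p},
\]
and the second solves the same system with $\chi=0$. Gronwall's inequality and differentiation of the system give
\[
\|\phi-\Phi(\cdot+z_j)\|_{H^{m+2}(J_j)}\le C\big(\|\eta\|_{L^2(J_j)}+\|\chi\|_{H^m(J_j)}\big),\qquad m=s-2,\ s-1 .
\]
Comparing on $J_j\cap J_{j+1}$, and adding multiples of $2T$ to the $z_j$, we obtain $|z_{j+1}-z_j|\le C(d_j+d_{j+1})$.

Let $g=\sum_jz_j\varphi(x-2Tj)$, where the functions $\varphi(x-2Tj)$ form a smooth partition of unity subordinate to the $J_j$. On $J_j$, the function $g-z_j$ and each of its derivatives are $O(d_{j-1}+d_j+d_{j+1})$. Summing squares over $j$ gives the estimates.

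On $\Omega_N$, we choose $z_{j+N}\equiv z_j$ modulo $2T$. The loop $(\phi,u)$ is uniformly close to $(\Phi,U)(\cdot+g)$, so the homotopy condition gives $z_{j+N}=z_j$. Thus $g$ is periodic.
\end{proof}

\begin{proposition}\label{prop-coer}
There are $B,\delta_1,C>0$ such that $\mathcal G=B\Lambda+R_1$ satisfies
\[
C^{-1}D^2\le\mathcal G(\phi)-\mathcal G(\Phi)\le CD^2
\]
for every $N$ and every admissible $u$ on $\Omega_N$ with $D\le\delta_1$.
\end{proposition}

\begin{proof}
Let $x=z+\gamma(z)$ be the inverse of $z=x+g(x)$, and let $\rho(z)=r(x)$. Then
\begin{equation}\label{inv}
\phi(z+\gamma(z))=\Phi(z)+\rho(z).
\end{equation}
Let $\mathbf j=(\partial_z\gamma,\dots,\partial_z^{s+1}\gamma,\ \rho,\dots,\partial_z^{s+1}\rho)$. By Lemma \ref{lem-mod}, $\|\mathbf j\|_{L^2}\le CD$, and all entries except $\partial_z^{s+1}\rho$ are $O(D_0)$ in $L^2$. The entries of order at most $s$ are $O(D)$ in $L^\infty$. In particular $f>0$.

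\emph{Step 1: expansion of the functionals.} Let $\mathcal K$ be $\Lambda$ or $R_1$. Change the variable of integration from $x$ to $z$, using $\partial_x=(1+\gamma_z)^{-1}\partial_z$. The integrand becomes a smooth function of $(z,\mathbf j)$ that is $2T$-periodic in $z$. It is a polynomial of degree at most two in the entries of order $s+1$, and it does not contain $\gamma$ itself. Taylor's formula gives
\[
\mathcal K(\phi)-\mathcal K(\Phi)=\int\mathcal K_1(z,\mathbf j)\,dz+\frac12\int\mathcal K_2(z,\mathbf j)\,dz+O(D^3),
\]
where $\mathcal K_1$ is linear and $\mathcal K_2$ is quadratic in $\mathbf j$.

To identify these terms, suppose first that $\rho$ is smooth. Define $\phi_\epsilon$ by (\ref{inv}) with $(\epsilon\gamma,\epsilon\rho)$ in place of $(\gamma,\rho)$. Then $\phi_0=\Phi$ and $\partial_\epsilon\phi_\epsilon|_{\epsilon=0}=\psi:=\rho-\gamma U$. Since $\Phi$ is a critical point, differentiating $\mathcal K(\phi_\epsilon)$ at $\epsilon=0$ gives $\int\mathcal K_1=0$ and $\int\mathcal K_2=d^2\mathcal K[\psi]$. By density these identities hold for all $\rho\in H^{s+1}$. In particular,
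\[
|\mathcal K(\phi)-\mathcal K(\Phi)|\le CD^2,
\]
which is the upper bound.

\emph{Step 2: expansion of $\eta$ and $\chi$.} Evaluated at $x=z+\gamma(z)$, the quantities $\eta$ and $\partial_x^i\chi$, $i\le s-1$, are functions of $(z,\mathbf j)$ that vanish at $\mathbf j=0$. They are at most affine in the entries of order $s+1$. Hence
\begin{equation}\label{Dj}
D\le C\|\mathbf j\|_{L^2}\le C\big(D_0+\|\partial_z^{s+1}\rho\|_{L^2}\big).
\end{equation}
Both $\eta$ and $\chi$ vanish identically at $\Phi$, so their linear parts in $\mathbf j$ are their linearizations in the direction $\psi$. These are
\[
\Phi\psi+aU\psi_z=W,\qquad (a\psi_z)_z+\psi=Y/a .
\]
Therefore $D_0\le C(\|W\|_{L^2}+\|Y\|_{H^{s-2}})+CD^2$. Proposition \ref{prop-sos} and Step 1 now give, for some $c_1>0$,
\[
\Lambda(\phi)-\Lambda(\Phi)\ge c_1D_0^2-CD^3 .
\]

\emph{Step 3: the highest derivative.} For $\mathcal K=R_1$, the coefficient of $(\partial_z^{s+1}\rho)^2$ in $\mathcal K_2$ is a positive periodic function. The other entries of $\mathbf j$ are $O(D_0)$ in $L^2$. By Young's inequality, for some $c_2>0$,
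\[
R_1(\phi)-R_1(\Phi)\ge c_2\|\partial_z^{s+1}\rho\|_{L^2}^2-CD_0^2-CD^3 .
\]
Choose $B$ large and then $\delta_1$ small. The lower bound follows from (\ref{Dj}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nl}(a)]
Let $\Omega=\Omega_N$. Decrease $\delta_1$ so that $D\le\delta_1$ implies $|\eta|\le\eta_0/2$ for admissible $u$. For small $\delta$, the initial datum is admissible and has $D\le C\delta$. As long as $D\le\delta_1$, the solution remains admissible and $\mathcal G$ is conserved. Proposition \ref{prop-coer} then gives $D\le C\delta<\delta_1$. By continuity, this bound holds on the whole interval of existence. Since
\[
u-U(\cdot+g)=r_x+g_x\,U(\cdot+g),
\]
Lemma \ref{lem-mod} gives (\ref{main-est}). In particular the $X^s$ norm stays bounded, so the solution is global. The orbital estimate follows from Poincar\'e's inequality for $g$.

Now let $\Omega=\R$ and $u(0)=U+\partial_x\psi_0$. Multiply $\psi_0$ by a smooth cutoff $\varphi(x/N)$ that is supported in $(-NT,NT)$ and equals $1$ near $x=0$, and extend the product periodically. For large $N$, this gives data on $\Omega_N$ of size at most $2\delta$. The corresponding solutions $v^N$ of (\ref{evol}) are global and satisfy $D\le C\delta$. They are uniformly bounded in $W^{1,\infty}$, so (\ref{apriori}) gives
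\[
\|v^N(t)\|_{X^s(\Omega_N)}\le C\delta e^{C|t|}.
\]
Moreover $v^N_t=\chi$ is bounded in $H^{s-1}$. A subsequence therefore converges locally uniformly to a solution $v\in L^\infty_{\rm loc}(\R,X^s(\R))$ of (\ref{evol}). The antiderivatives converge as well, because $v(t)$ has only one antiderivative in $L^2(\R)$.

The $L^2$ estimate for differences of solutions shows that $v$ coincides with the local solution, which is therefore global. In the limit, $u$ is admissible, and $D\le C\delta$ by weak lower semicontinuity. Lemma \ref{lem-mod} again gives (\ref{main-est}).
\end{proof}

\section{Nonlinear instability for $p\ge3$}\label{sec-instab}

Let $\Omega$ and $m$ be as in Theorem \ref{thm-nl}(b). Put $\mathcal Bv=(av)_z$, and let $S_0(t)$ and $S(t)$ be the groups generated by $\mathcal B$ and $\mathcal B+\partial_z^{-1}$. The group $S_0$ acts by translation in $\xi$ on $av$, and also on $\partial_z^{-1}v$ (up to a constant on $\Omega_N$). Hence it is bounded, uniformly in $t$, on each $H^j$ and each $X^j$. The group $S$ conserves
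\[
\mathcal Q(v)=\int\big(a|v|^2-|\partial_z^{-1}v|^2\big)dz .
\]
Let $\omega$ be the growth bound of $S$ on the complexification of $X^0$.

\begin{lemma}\label{lem-grow}
We have $\omega>0$. There are $C_0,c_0>0$ such that for every $n\in\N$ some real $w\in X^m$ satisfies
\[
\|w\|_{X^m}\le C_0,\qquad \|S(t)w\|_{X^0}\le C_0e^{\omega t}\ \ (0\le t\le n),\qquad \|S(n)w-S(n-1)w\|_{L^2}\ge c_0e^{\omega n}.
\]
\end{lemma}

\begin{proof}
On $\Omega_N$, the generator has an eigenvalue with positive real part, so $\omega>0$. On $\R$, Theorem \ref{thm-spec}(b) gives a bounded Bloch solution $\psi$ of (\ref{psi-eq}) with ${\rm Re}\,\lambda>0$. The bounded function $\Psi=\lambda\psi-a\psi_z$ satisfies $\Psi_z=\psi$ and $a\Psi_{zz}+\Psi=\lambda\Psi_z$. For a smooth cutoff $\varphi$ and large $L$, put $v_L=\partial_z^2(\varphi(z/L)\Psi)$. Then $\|v_L\|_{X^0}$ is of order $L^{1/2}$, while
\[
\|(\mathcal B+\partial_z^{-1}-\lambda)v_L\|_{X^0}=O(L^{-1/2}).
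\]
So $\lambda$ is in the spectrum of the generator, and again $\omega>0$.

The spectrum of $S(1)$ contains a point $\varrho$ with $|\varrho|=e^\omega$. It lies on the boundary of the spectrum, so there are unit vectors $w_j\in X^0$ with $(S(1)-\varrho)w_j\to0$. The operator
\[
K=S(1)-S_0(1)=\int_0^1S_0(1-t)\,\partial_z^{-1}S(t)\,dt
\]
is bounded on $X^0$ and maps $X^i$ into $H^{i+1}$. Hence it maps $X^i$ into $X^{i+1}$. Since $|\varrho|>1$, the same is true of $\mathcal T=(\varrho-S_0(1))^{-1}K$. We have $w_j-\mathcal Tw_j\to0$ in $X^0$. Replacing $w_j$ by $\mathcal T^mw_j$, we may assume that the $w_j$ are bounded in $X^m$.

Conservation of $\mathcal Q$ gives $\mathcal Q(w_j)=|\varrho|^2\mathcal Q(w_j)+o(1)$, so $\mathcal Q(w_j)\to0$. Since $\|w_j\|_{X^0}\to1$, it follows that $\|w_j\|_{L^2}$ is bounded below. For each fixed integer $i\ge0$, $S(i)w_j-\varrho^iw_j\to0$ in $X^0$. Given $n$, we take for $w$ the real or the imaginary part of $w_j$, with $j$ large.
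\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nl}(b)]
For a solution of (\ref{evol}), let $\mathcal E=\int a(\mathcal B^mv)^2dz$. Then $\mathcal E+\|v\|_{X^0}^2$ is equivalent to $\|v\|_{X^m}^2$. The operator $\mathcal B$ is skew-symmetric for the weight $a$, so it does not contribute to $d\mathcal E/dt$. Integrate the top-order nonlinear term by parts and use interpolation. For some $\varepsilon_1>0$, we get
\begin{equation}\label{energy}
\frac{d\mathcal E}{dt}\le C\|v\|_{H^m}\|\partial_z^{-1}v\|_{H^m}+C\|v\|_{H^m}^3\le\omega\mathcal E+C\|v\|_{X^0}^2
\end{equation}
whenever $\|v\|_{X^m}\le\varepsilon_1$.

Take $w$ from Lemma \ref{lem-grow}. Let $v(0)=\alpha w$ with $\alpha=\varepsilon e^{-\omega n}$, where $\varepsilon>0$ is small and independent of $n$. Let $[0,t_1]\subset[0,n]$ be the largest interval on which
\[
\|v\|_{X^m}\le\varepsilon_1,\qquad \|v-\alpha S(t)w\|_{X^0}\le\alpha e^{\omega t}.
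\]
On this interval, (\ref{energy}) gives $\|v\|_{X^m}\le C\alpha e^{\omega t}\le C\varepsilon$. We also have $\|S(t)\|_{X^0\to X^0}\le Ce^{3\omega t/2}$ and $\|\partial_z\mathcal N(v)\|_{X^0}\le C\|v\|_{H^1}^2$. Duhamel's formula therefore yields
\[
\|v-\alpha S(t)w\|_{X^0}\le C\alpha^2e^{2\omega t}\le C\varepsilon\,\alpha e^{\omega t}.
\]
For small $\varepsilon$ both defining inequalities are strict, so $t_1=n$. Moreover,
\[
\|v(n)-v(n-1)\|_{L^2}\ge c_0\varepsilon-C\varepsilon^2\ge\tfrac12c_0\varepsilon .
\]
The time derivative of $v$ in the moving frame is $u_t+u_x$. Hence $\|u_t+u_x\|_{L^2}\ge c_0\varepsilon/2$ at some $t_*\in[n-1,n]$. On the other hand, $\|v(0)\|_{X^m}\le C_0\alpha\to0$ as $n\to\infty$.

On $\Omega_N$, the expression $u_t+u_x=(1-u^p)u_x+\partial_x^{-1}u$ vanishes at every translate of $U$, and $u(t_*)$ is bounded in $H^2$ independently of $n$. For every $z_0$, interpolation gives
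\[
\tfrac12c_0\varepsilon\le C\|u(t_*)-U(\cdot+z_0)\|_{H^1}\le C\|u(t_*)-U(\cdot+z_0)\|_{L^2}^{1/2}.
\]
This proves orbital instability and completes the proof of Theorem \ref{thm-nl}.
\end{proof}

\end{document}
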